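\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gtime}{gt}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\mathrm{H}}
\numberwithin{equation}{section}

\title{Hochschild Dimensions by Dimension Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
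We give an elementary proof of the theorem of Ballard and Favero on the Hochschild dimension and generation time of a tilting object on a smooth variety. Every assertion follows from one dimension-shifting argument, and no derived equivalence is constructed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Rou}, R. Rouquier measured a triangulated category by the number of cones needed to reach all of its objects from a single, optimally chosen one. For the derived category of a variety, he proved that this number is at least the dimension of the variety. D. Orlov proved equality for smooth curves and proposed the following \cite{Orl}:

\begin{conjecture}\label{conj}
Every smooth variety $X$ satisfies $\dim \Db(X)=\dim X$.
\end{conjecture}

In \cite{BF}, M. Ballard and D. Favero found a criterion for Conjecture~\ref{conj} in terms of a tilting object. Write $\gtime(T)$ for the generation time of an object $T$. Write $\hd(A)$ for the Hochschild dimension of an algebra $A$, that is, its projective dimension as a bimodule.

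\begin{introtheorem}[Ballard--Favero]\label{thm:main}
Let $X$ be a smooth variety of dimension $n$ over a field $k$, let $T\in\Db(X)$ be a tilting object, and put $A=\End_X(T)$. There is a largest integer $i_0$ with $\Hom_X(T,T\otimes\omega_X^\vee[i_0])\neq0$, and:
\begin{enumerate}
\item $\hd(A)=n+i_0$;
\item $n\le\dim\Db(X)\le\gtime(T)\le n+i_0$;
\item if $X$ is proper, then $\gtime(T)=n+i_0$.
\end{enumerate}
In particular, $i_0=0$ implies $\hd(A)=\dim\Db(X)=\dim X$.
\end{introtheorem}

This combines Theorems 1 and 3.4 of loc.\ cit., except that there $k$ is assumed perfect in (3). The object $T$ may be a complex, and $X$ need not be quasi-projective. We do not discuss the separate variant for stacks.

The original proof moves the problem to module categories. It applies B. Keller's derived Morita theorem \cite{Kel} on $X$ and on $X\times X$, relying on the generation theorems of A. Bondal and M. Van den Bergh \cite{BV}, and computes with the Grothendieck duality functor $\Delta^!$. It then imports Rouquier's lower bound for (2). For (3), it imports the theorem of H. Krause and D. Kussin identifying generation time with global dimension \cite{KK}, and the equality of global and Hochschild dimension for finite-dimensional algebras over a perfect field.

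We quote none of these results. Instead, we resolve an object $D$ by sums of copies of a tilting object $E$, in the category where both already live. A geometric series shows that the resolution stops. Its length is then, at once, a projective dimension, the top degree of $\Hom^*(D,E)$, and the number of cones needed to build $D$ from $E$. This is Proposition~\ref{prop:key}, and Theorem~\ref{thm:main} comes from three substitutions:
\begin{center}
\begin{tabular}{l|l|l}
$E$ & $D$ & conclusion\\ \hline
$T\boxtimes T^\vee$ & $\cO_\Delta$ & $\gtime(T)\le\hd(A)=n+i_0$\\
$\cO_{X,x}$ & $k(x)$ & $\dim\Db(X)\ge n$\\
$T$ & $T\otimes\omega_X[n]$ & $\gtime(T)\ge n+i_0$ for proper $X$
\end{tabular}
\end{center}
The only outside input is the textbook material listed in subsection~\ref{sub:facts}.

The simplification lies in this route; the individual tools are known. The pair $(T\boxtimes T^\vee,\cO_\Delta)$, formula \eqref{eq:diag}, and the idea of reading $\hd(A)$ from a top Ext group are those of \cite{BF}. The resolutions are Adams resolutions, whose relation to ghosts and projective dimension goes back to G. M. Kelly \cite{Kly} and J. D. Christensen \cite{Chr}. For objects known to have finite projective dimension, a top-degree test in a triangulated category appears in Proposition 3.2 of \cite{Yan}. The geometric series is a form of the telescope argument, see \cite{Nee}. Other debts are noted where they arise.

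\section{Preliminaries}

A variety is an integral, separated scheme of finite type over $k$. Functors between derived categories are derived, and $\Hom^*(K,L)=\bigoplus_i\Hom(K,L[i])$. An object $C$ is compact if $\Hom(C,-)$ preserves coproducts.

\subsection{Generation time and ghosts}

Let $G$ be an object of a triangulated category $\cT$. Put $\langle G\rangle_{-1}=0$. For $m\geq0$, let $\langle G\rangle_m$ consist of the summands of objects $Z$ occurring in a triangle $Z'\to Z\to P$, with $Z'\in\langle G\rangle_{m-1}$ and $P$ a finite coproduct of shifts of $G$. As in \cite{BF}, the index counts cones.

\begin{definition}
The object $G$ is a \textbf{generator} if $\cT=\bigcup_m\langle G\rangle_m$. A generator is a \textbf{tilting object} if $\Hom(G,G[i])=0$ for $i\ne0$. The \textbf{generation time} of $G$ and the \textbf{Rouquier dimension} of $\cT$ are
\[
\gtime(G)=\inf\{m\ge 0:\langle G\rangle_m=\cT\},\qquad \dim\cT=\inf_G\gtime(G).
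\]
A morphism $f$ is a \textbf{$G$-ghost} if $\Hom^*(G,f)=0$.
\end{definition}

The next lemma is used only for counting cones. Its first part is the ghost lemma, Lemma 4.11 of \cite{Rou}, and its second is a variant of Proposition 2.2.4 of \cite{BV}.

\begin{lemma}\label{lem:ghost}
Suppose $\cT$ has coproducts, and let $v$ be the composite of
\[
C\xrightarrow{\,u\,}K_0\xrightarrow{f_1}K_1\to\cdots\xrightarrow{f_m}K_m.
\]
\begin{enumerate}
\item If each $f_j$ is a $G$-ghost and $C\in\langle G\rangle_{m-1}$, then $v=0$.
\item If $C$ and $G$ are compact, the cone of each $f_j$ is a coproduct of shifts of $G$, and $v=0$, then $u$ factors through an object of $\langle G\rangle_{m-1}$. For $u=\mathrm{id}$, this gives $C\in\langle G\rangle_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial.

(1) The claim passes to summands, so assume there is a triangle $Z'\to C\to P$ as in the definition of $\langle G\rangle_{m-1}$. By induction, $C\to K_{m-1}$ vanishes on $Z'$. It therefore factors through $P$ and is killed by $f_m$.

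(2) The map $C\to K_{m-1}$ lifts to $\operatorname{cone}(f_m)[-1]$, and so factors through a finite subcoproduct $P$. Form a triangle $C'\to C\to P$. Then $C'$ is compact and $C'\to K_{m-1}$ is zero. By induction, $C'\to K_0$ factors through a map $u':Z'\to K_0$ with $Z'\in\langle G\rangle_{m-2}$. Thus $(u,-u')$, and hence $u$, factors through the cone $Z$ of $C'\to C\oplus Z'$. The octahedral axiom for $C'\to C\oplus Z'\to C$ gives a triangle $Z'\to Z\to P$.
\end{proof}

\subsection{Tilting objects and dimension shifting}

In this subsection, $\cT$ has coproducts.

\begin{definition}
An object $E$ \textbf{detects zero} if $\Hom^*(E,K)=0$ implies $K=0$. It is a \textbf{compact tilting object} if, in addition, it is compact and $\Hom(E,E[i])=0$ for $i\neq0$.
\end{definition}

Fix a compact tilting object $E$. Put $B=\End(E)$, $h^i(K)=\Hom(E,K[i])$, and $h=h^0$. These functors take values in right $B$-modules. A morphism that is bijective on every $h^i$ is invertible, since its cone is zero.

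Call $N$ \textbf{discrete} if $h^i(N)=0$ for $i\ne0$, and call $F$ \textbf{free} if it is a coproduct of copies of $E$. A free object $F$ is discrete, $h(F)$ is a free module, and
\begin{equation}\label{eq:free}
\Hom(F,K)=\Hom_B(h(F),h(K))\quad\text{for all }K,
\end{equation}
both sides being a product of copies of $h(K)$. In particular, $\Hom(F,N[i])=0$ for $N$ discrete and $i\ne0$.

We resolve a discrete object $D=D_0$ as one would a module. Given $D_j$, choose a map $F_j\to D_j$ from a free object which is surjective on $h$, and form a triangle
\begin{equation}\label{eq:res}
D_{j+1}\to F_j\to D_j\xrightarrow{\delta_j}D_{j+1}[1].
\end{equation}
The long exact sequence shows that $D_{j+1}$ is discrete, that $\delta_j$ is an $E$-ghost, and that
\begin{equation}\label{eq:syz}
0\to h(D_{j+1})\to h(F_j)\to h(D_j)\to0
\end{equation}
is exact. Let $g_0=\mathrm{id}_D$, and let $g_m$ be the composite
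\begin{equation}\label{eq:chain}
D\xrightarrow{\delta_0}D_1[1]\xrightarrow{\delta_1[1]}D_2[2]\to\cdots\to D_m[m].
\end{equation}

\begin{proposition}\label{prop:key}
Let $D$ be nonzero, compact, and discrete. There is a largest $p$ with $g_p\neq0$, and
\[
p=\pd_B h(D)=\max\{j:\Hom(D,E[j])\ne0\}=\min\{m:D\in\langle E\rangle_m\}.
\]
\end{proposition}

\begin{proof}
Let $S=\bigoplus_{j\ge0}D_j[j]$, and let $\delta:S\to S$ have components $\delta_j[j]$. As $E$ is compact, $\delta$ is an $E$-ghost, so $1-\delta$ is invertible. Put $f=(1-\delta)^{-1}\iota$, where $\iota:D\to S$ is the inclusion. Comparing components in $f=\iota+\delta f$ gives
\[
f=(g_0,g_1,g_2,\dots)\in\Hom(D,S)=\bigoplus_j\Hom(D,D_j[j]).
\]
Hence almost all $g_j$ vanish. Since $g_0\neq 0$, the integer $p$ exists.

Let $N$ be discrete and $r\ge1$. The groups $\Hom(F_j,N[r])$ and $\Hom(F_j,N[r+1])$ vanish, so $\delta_j$ induces an isomorphism $\Hom(D_{j+1},N[r])\cong\Hom(D_j,N[r+1])$. Iterating, $g_m$ induces an isomorphism
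\begin{equation}\label{eq:shift}
\Hom(D_m,N[r])\cong\Hom(D,N[m+r]).
\end{equation}
For $N=D_{m+1}$ and $r=1$, it sends $\delta_m$ to $g_{m+1}$. Thus the $m$-th triangle \eqref{eq:res} splits exactly when $m\ge p$. We now compare $p$ with each of the three numbers.

If the $m$-th triangle splits, then $h(D_m)$ is projective. Conversely, if $h(D_m)$ is projective, then \eqref{eq:syz} has a retraction, which by \eqref{eq:free} comes from a map $F_m\to D_{m+1}$. The composite $D_{m+1}\to F_m\to D_{m+1}$ is the identity on every $h^i$, hence invertible, and the triangle splits. As $h(D_m)$ is an $m$-th syzygy of $h(D)$, we get $p=\pd_Bh(D)$.

Since $D_p$ is a summand of $F_p$, formula \eqref{eq:shift} gives $\Hom(D,E[p+r])=0$ for $r\ge1$. The nonzero map $g_p$ factors through $F_p[p]$, so compactness of $D$ gives $\Hom(D,E[p])\ne0$.

Finally, apply Lemma~\ref{lem:ghost} to \eqref{eq:chain}. From $g_p\ne0$ we get $D\notin\langle E\rangle_{p-1}$, and from $g_{p+1}=0$ we get $D\in\langle E\rangle_p$.
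\end{proof}

\subsection{Sheaves on smooth varieties}\label{sub:facts}

For a smooth, separated $k$-scheme $Y$ of finite type, let $\D(Y)$ be the unbounded derived category of quasi-coherent sheaves, and put $K^\vee=\mathbf R\mathcal Hom(K,\cO_Y)$. We use the following standard facts.
\begin{itemize}
\item[(a)] The objects of $\Db(Y)$ are the perfect complexes. They are compact and form a thick subcategory of $\D(Y)$, on which $(-)^\vee$ is a duality. See Section 3.1 of \cite{BV}.
\item[(b)] Pushforwards between such schemes preserve coproducts and satisfy the projection formula and flat base change, see Section 3.9 of \cite{Lip}. Consequently, exterior product gives the K\"unneth isomorphism for perfect complexes,
\[
\Hom^*(K,L)\otimes_k\Hom^*(K',L')\cong\Hom^*(K\boxtimes K',L\boxtimes L').
\]
\item[(c)] If a closed immersion of Noetherian schemes, $\iota:Z\to W$, is locally defined by a regular sequence of length $n$ and has normal bundle $\mathcal N$, then the Koszul complex shows that $\iota_*\cO_Z$ is perfect, with dual $\iota_*(\det\mathcal N)[-n]$. See Section III.7 of \cite{Har}.
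\item[(d)] If $Y$ is a smooth proper variety of dimension $n$, Serre duality gives $\Hom(K,L\otimes\omega_Y[n])\cong\Hom(L,K)^*$ for $K,L\in\Db(Y)$. See \cite{Har}. This is needed only for Theorem~\ref{thm:main}(3).
\end{itemize}

\section{Hochschild dimension and generation time}

Let $X$, $T$, and $A$ be as in Theorem~\ref{thm:main}. Denote the projections from $X\times X$ by $p_1,p_2$ and the diagonal by $\Delta$. The next lemma verifies the hypotheses of Proposition~\ref{prop:key}. Its content is well known, compare \cite{BF,BH}, and the argument that an exterior product detects zero follows \cite{BV}.

\begin{lemma}\label{lem:diag}
The objects $T\in\D(X)$ and $E=T\boxtimes T^\vee\in\D(X\times X)$ are compact tilting objects, and $\End(E)=A\otimes_kA^{\mathrm{op}}$. With respect to $E$, the object $\cO_\Delta$ is discrete, and $h(\cO_\Delta)$ is the bimodule $A$.
\end{lemma}

\begin{proof}
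Both objects are compact by (a). Suppose $\Hom^*(T,K)=0$. As $T$ is a generator of $\Db(X)$, we have $\Hom^*(M,K)=0$ for all coherent sheaves $M$. So every coherent subsheaf of $\ker(K^i\to K^{i+1})$ maps to zero in $\mathcal H^i(K)$. These subsheaves exhaust the kernel, so $K=0$. Thus $T$ detects zero. So does $T^\vee$, which is also a generator.

Now take $K\in\D(X\times X)$. For $L,M\in\D(X)$, put
\[
\beta(L,M)=\rH^*(X\times X,(L\boxtimes M)\otimes K).
\]
By the projection formula,
\[
\beta(L,M)=\rH^*(X,L\otimes p_{1*}(p_2^*M\otimes K))=\rH^*(X,M\otimes p_{2*}(p_1^*L\otimes K)).
\]
Suppose $\Hom^*(E,K)=\beta(T^\vee,T)$ vanishes. Since $T$ detects zero, the first expression gives $\beta(L,T)=0$ for all $L$. Since $T^\vee$ detects zero, the second then gives $\beta(L,M)=0$ for all $L$ and $M$. Taking for $L$ and $M$ the pushforwards of $\cO_U$ and $\cO_V$, with $U,V\subset X$ open and affine, we find $\rH^*(U\times V,K)=0$. Hence $K=0$, and $E$ detects zero.

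By K\"unneth, $a\otimes b\mapsto a\boxtimes b^\vee$ identifies $A\otimes_kA^{\mathrm{op}}$, placed in degree zero, with $\Hom^*(E,E)$. By adjunction,
\[
\Hom^*(E,\cO_\Delta)=\Hom^*(T\otimes T^\vee,\cO_X)=\Hom^*(T,T)=A.
\]
Here $c\in A$ corresponds to $\mathrm{ev}\circ(c\otimes1)$. Precomposition with $a\boxtimes b^\vee$ turns this into $\mathrm{ev}\circ(ca\otimes b^\vee)=\mathrm{ev}\circ(bca\otimes1)$, so the bimodule structure is the usual one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The diagonal.} Take $E=T\boxtimes T^\vee$ and $D=\cO_\Delta$. The normal bundle of the diagonal is the tangent bundle of $X$, so $\cO_\Delta^\vee=\Delta_*(\omega_X^\vee)[-n]$ by (c). Therefore,
\begin{equation}\label{eq:diag}
\Hom(\cO_\Delta,E[j])=\rH^j(X\times X,E\otimes\cO_\Delta^\vee)=\Hom_X(T,T\otimes\omega_X^\vee[j-n]).
\end{equation}
By Lemma~\ref{lem:diag} and Proposition~\ref{prop:key}, the integer $i_0$ exists and $\hd(A)=p=n+i_0$. This proves (1).

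Given $M\in\Db(X)$, consider the exact functor $\Phi=p_{1*}(-\otimes p_2^*M)$. By (b), it preserves coproducts, sends $\cO_\Delta$ to $M$, and sends $E$ to $T\otimes_k\mathbf R\!\Hom(T,M)$, which is a coproduct of shifts of $T$. Applying $\Phi$ to \eqref{eq:chain} gives a chain of $p+1$ maps starting at $M$, whose cones are coproducts of shifts of $T$ and whose composite is $\Phi(g_{p+1})=0$. By Lemma~\ref{lem:ghost}(2), $M\in\langle T\rangle_p$. Thus $\dim\Db(X)\le\gtime(T)\le n+i_0$.

\emph{A point.} Suppose $\Db(X)=\langle G\rangle_m$. Following Rouquier, choose a closed point $x$ in the dense open set where all cohomology sheaves of $G$ are locally free. The ring $R=\cO_{X,x}$ is regular of dimension $n$. The stalk $G_x$ has free cohomology, so it is a finite sum of shifts of $R$. Taking stalks in $k(x)\in\langle G\rangle_m$ gives $k(x)\in\langle R\rangle_m$. By (c), $k(x)$ is perfect and $\Ext^n_R(k(x),R)\ne0$. Proposition~\ref{prop:key}, with $E=R$ and $D=k(x)$ in the derived category of $R$, gives $m\ge n$. This completes (2).

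\emph{The canonical twist.} Let $X$ be proper, and take $E=T$ and $D=T\otimes\omega_X[n]$. By (d), $\Hom(T,D[i])=\Hom(T[i],T)^*$, so $D$ is discrete. Moreover,
\[
\Hom(D,T[j])=\Hom_X(T,T\otimes\omega_X^\vee[j-n]).
\]
Proposition~\ref{prop:key} shows that $D\notin\langle T\rangle_{n+i_0-1}$. Together with (2), this proves (3).
\end{proof}

\begin{remark}
For proper $X$, the proof exhibits an object that needs the full generation time, namely $T\otimes\omega_X$. This is the geometric form of a familiar fact: if a finite-dimensional algebra $A$ has finite global dimension, that dimension is attained by the module $\Hom_k(A,k)$. Because global and Hochschild dimension are never compared, the field need not be perfect.
\end{remark}

\begin{thebibliography}{Rou}

\bibitem[BF]{BF} M. Ballard, D. Favero, \emph{Hochschild dimensions of tilting objects}, Int. Math. Res. Not. IMRN 2012, no. 11, 2607--2645. Numbering as in arXiv:0905.1444.

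\bibitem[BV]{BV} A. Bondal, M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003), 1--36.

\bibitem[BH]{BH} R.-O. Buchweitz, L. Hille, \emph{Hochschild (co-)homology of schemes with tilting object}, Trans. Amer. Math. Soc. 365 (2013), 2823--2844.

\bibitem[Chr]{Chr} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998), 284--339.

\bibitem[Har]{Har} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Kel]{Kel} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem[Kly]{Kly} G. M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. 61 (1965), 847--854.

\bibitem[KK]{KK} H. Krause, D. Kussin, \emph{Rouquier's theorem on representation dimension}, Contemp. Math. 406 (2006), 95--103.

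\bibitem[Lip]{Lip} J. Lipman, \emph{Notes on derived functors and Grothendieck duality}, in Lecture Notes in Math. 1960, Springer, 2009.

\bibitem[Nee]{Nee} A. Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996), 205--236.

\bibitem[Orl]{Orl} D. Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009), no. 1.

\bibitem[Rou]{Rou} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.

\bibitem[Yan]{Yan} X. Yang, \emph{Finitistic dimensions in triangulated categories with a compact silting generator}, arXiv:2608.26541.

\end{thebibliography}

\end{document}
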